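# Non-vanishing elements of arbitrary finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x$ be an element of a finite group $G$ at which no irreducible character vanishes. We prove that either $x$ lies in the Fitting subgroup, or the normal closure of $x$ has a nonabelian simple quotient in which $x$ is nontrivial and non-vanishing. This extends the recently proved Isaacs–Navarro–Wolf conjecture from solvable groups to all finite groups. We also prove that the odd part of $x$ always lies in the generalized Fitting subgroup.

## 1. Introduction

All groups are finite. An element $x\in G$ is *non-vanishing* if $\chi(x)\ne0$ for all $\chi\in\operatorname{Irr}(G)$. We write $F(G)$ and $F^*(G)$ for the Fitting and generalized Fitting subgroups, and $x_p$ for the $p$-part of $x$. To our knowledge, the best previous results locating a non-vanishing element $x$ are these.

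* For solvable $G$, Isaacs, Navarro and Wolf [INW] proved that $xF(G)$ is a $2$-element and conjectured that $x\in F(G)$. The conjecture was proved in August 2026 by Yan and Zhang [YZ] and, independently, by Rossi [Ro].
* For arbitrary $G$, Dolfi, Navarro, Pacifici, Sanus and Tiep [DNPST] proved that $x\in F(G)$ if the order of $x$ is coprime to $6$.

Our two theorems make no assumption on $G$ or on the order of $x$.

**Theorem A.** *Let $x$ be a non-vanishing element of a finite group $G$. Then either $x\in F(G)$, or $\langle x^G\rangle$ has a nonabelian simple quotient $S$ in which the image of $x$ is a nontrivial non-vanishing element.*

By (Q3) below, such an $S$ belongs to the list
$$\mathcal L=\{A_n\ (n\ge7),\ M_{12},\ M_{22},\ M_{24},\ J_2,\ HS,\ Suz,\ Ru,\ Co_1,\ Co_3,\ \mathbb B\}.$$

**Corollary.** (a) *A non-vanishing element of $G$ that lies in a solvable normal subgroup lies in $F(G)$.*

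(b) *The statement "every non-vanishing element lies in the Fitting subgroup" holds for $G$ whenever it holds for each composition factor of $G$. In particular, it holds if $G$ has no composition factor in $\mathcal L$.*

Each part contains the theorem of Yan–Zhang and Rossi. Part (b) allows, for instance, arbitrary composition factors of Lie type. The next theorem locates $x$ even when groups from $\mathcal L$ occur.

**Theorem B.** *Let $x$ be a non-vanishing element of a finite group $G$. Then $x_3\in F^*(G)$, and $x_p\in O_p(G)$ for every prime $p\ge5$. Thus $xF^*(G)$ is a $2$-element. In particular, every non-vanishing element of odd order lies in $F^*(G)$.*

Theorem B contains the theorems of [INW] and [DNPST] quoted above. The question answered by its last sentence goes back, as far as we know, to [DNPST]. One cannot replace $F^*$ by $F$, since $3$-cycles are non-vanishing in $A_7$. Nor can one include the prime $2$, since $2^{11}{:}M_{24}$ has non-vanishing elements outside $F^*$ [DNPST].

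Section 3 gives a short proof of the linear result behind Corollary (a). The idea of multiplying commutator forms over a system of imprimitivity is taken from [YZ] and [Ro]. Unlike those papers, we do not need Wolf's classification [Wo]. Corollary (a) is independent of the classification of finite simple groups; the full theorems use it.

## 2. Quoted results

In (Q1) and (Q2), $N\trianglelefteq G$ and $\chi\in\operatorname{Irr}(G)$ lies over $\theta\in\operatorname{Irr}(N)$.

**(Q1)** By Clifford theory, $\chi(x)=0$ if no conjugate of $x$ fixes $\theta$. Also $\chi(x)=0$ if $x\in N$ and $\theta$ vanishes on $x^G$.

**(Q2)** If $\chi(g)\neq0$, then $g_p$ lies in a defect group of the $p$-block of $\chi$. Each such defect group meets $N$ in a $G$-conjugate of a defect group of the block of $\theta$ [Na, 5.9 and 9.26].

**(Q3)** A nonabelian simple group $S$ has a character of $p$-defect zero, except possibly when $p=2$ and $S\in\mathcal L$, or $p=3$ and $S$ is $Suz$, $Co_3$ or $A_n$ with $n\ge 7$ [GO].

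**(Q4)** We use the following information from [Atlas].

(a) $Suz$ has $3$-local subgroups $N(D_1)=3.U_4(3).2$ and $N(D_2)=(3^2{:}4\times A_6).2$, with $|D_1|=3$ and $|D_2|=9$. The groups $C(D_i)/D_i$ are $U_4(3)$ and $A_6$, which have characters of $3$-defect zero. By Brauer's extended first main theorem, both $D_i$ are defect groups. Since $U_4(3)$ has no element of order $15$, no automorphism of $Suz$ maps $D_1$ into $D_2$.

(b) In $Co_3$, a subgroup generated by an element of class $3C$ has normalizer $S_3\times L_2(8){:}3$. It is a defect group for the same reason. The irreducible character of degree $5544$ vanishes on all elements with $3$-part in $3C$, namely on the classes $3C$, $6E$, $21A$.

(c) The sporadic groups in $\mathcal L$ with outer automorphisms are $M_{12},M_{22},J_2,HS,Suz$. Their classes of $2$-elements are invariant under automorphisms, except for some classes of elements of order $4$ or $8$ in $M_{12}$ and $HS$. These two groups have irreducible characters, of degrees $16$ and $896$, that vanish on all elements of order $4$ or $8$.

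## 3. Nilpotent normal subgroups of linear groups

**Lemma 3.1.** *Let $H$ act on a finite set $\Omega$, and suppose that $L=\langle h^H\rangle$ induces a nontrivial nilpotent group on $\Omega$. Then some subset of $\Omega$ is stabilized by no conjugate of $h$.*

*Proof.* Let $\Delta$ contain one point of each $L$-orbit. A conjugate of $h$ stabilizing $\Delta$ fixes a point in every $L$-orbit, and then so does every conjugate of $h$. Consider the nilpotent group induced by $L$ on an orbit of length greater than $1$. A maximal subgroup containing one point stabilizer is normal, so it contains all point stabilizers. It therefore contains the images of all conjugates of $h$, a contradiction. ∎

The first conclusion of the next proposition is known [INW, Theorem 4.2]; we reprove it along the way.

**Proposition 3.2.** *Let $V$ be a finite faithful irreducible module for a group $H$, and let $1\ne h\in F(H)$. Suppose that every vector is fixed by some conjugate of $h$. Then $h$ is a $2$-element, and $P=\langle h^H\rangle$ has an irreducible character vanishing on $h^H$.*

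*Proof.* The hypothesis passes to nontrivial powers of $h$, so we may assume that $h$ is a $p$-element. Then $P$ is a $p$-group and $p\nmid|V|$.

Write $V=W_1\oplus\dots\oplus W_n$, with the summands permuted transitively by $H$ and $n$ maximal. The group $J_i$ induced on $W_i$ by its stabilizer is irreducible and primitive. Every subset of $\{1,\dots,n\}$ is the support of a vector, so by Lemma 3.1 the group $P$ stabilizes every $W_i$. Let $1\neq X_i\trianglelefteq J_i$ be its image.

In Steps 1–3 we fix $i$ and write $W,J,X$ for $W_i,J_i,X_i$.

*Step 1. If $t\in X$ is the image of a conjugate of $h$, then every $w\in W$ is fixed by a $J$-conjugate of $t$.*

Choose $g_j\in H$ with $Wg_j=W_j$. The given conjugate of $h$ fixes some vector in the $H$-orbit of $\sum_j wg_j$. The $W$-component of that vector lies in the $J$-orbit of $w$. This proves the claim. In particular, $X$ has no regular orbit on $W$.

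*Step 2. We have $p=2$, and $X'$ is cyclic and nontrivial.*

An abelian normal subgroup of $J$ acts homogeneously, so it generates a field of endomorphisms. Thus it is cyclic and acts freely on $W\setminus\{0\}$. By Step 1, $X$ is nonabelian.

By P. Hall's theorem [Go, 5.4.9], $X$ is a central product $ER$. Here $E$ is trivial or extraspecial, and $R$ is either cyclic or a dihedral, semidihedral or quaternion $2$-group of order at least $16$. In particular, $X'$ is cyclic.

If $p$ is odd, put $C=X$. If $R$ is noncyclic, put $C=C_X(X')$, which has index $2$ in $X$. In these two cases we claim that $C$ has a regular orbit on $W$.

We have $C=EU$, where $U=Z(C)\trianglelefteq J$ is cyclic, and $|U|\ge8$ if $p=2$. Write $|C:U|=p^{2m}$; we may assume $m\ge1$. The field generated by $U$ has order $q>|U|$, and $W$ has dimension at least $p^m$ over it.

An element $t\in C\setminus U$ of order $p$ is conjugate to $tz$ for every $z\in C'$. Its $p$ eigenspaces therefore have equal dimension, and it fixes $|W|^{1/p}$ vectors. Each coset of $U$ contains at most $p$ such elements. So the number of subgroups they generate is at most
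$$p+p^2+\dots+p^{2m}<(p+1)^{2m}\le q^{(p-1)p^{m-1}}\le|W|^{1-1/p}.$$
Their fixed spaces cannot cover $W$, which proves the claim. Step 1 now excludes odd $p$.

Let $\beta_i$ be the unique linear character of order $2$ of $X_i'$. Then $b_i(s,t)=\beta_i([s,t])$ is a nontrivial bimultiplicative form on $X_i$. Call a subgroup *isotropic* if the form is trivial on it.

*Step 3. For every isotropic $I\le X$ there is $0\ne w\in W$ with $C_I(w)=1$.*

If $R$ is cyclic, then $|X'|=2$, so $I$ is abelian. Decompose $W$ into irreducible $I$-modules and take $w$ with all components nonzero.

Otherwise take $w$ in a regular orbit of $C$. Then $C_X(w)=\langle t\rangle$ has order $2$. By Step 1, every nontrivial image of a conjugate of $h$ is $J$-conjugate to $t$, so $X=\langle t^J\rangle$. Since $I\ne X$, some $t^j$ lies outside $I$, and then $C_I(wj)=1$.

*Step 4. Every subgroup $Q\le X_1\times\dots\times X_n$ that is isotropic for $b=\prod_ib_i$ has a regular orbit on $W_1\oplus\dots\oplus W_n$.*

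We use induction on the number of summands. By Step 3, choose $0\ne w_1\in W_1$ with trivial stabilizer in $Q\cap X_1$. Then $Q_1=C_Q(w_1)$ embeds in $X_2\times\dots\times X_n$. The group $C_{X_1}(w_1)$ meets $X_1'$ trivially, so it is abelian and $b_1$ is trivial on it. Hence the image of $Q_1$ is isotropic for $b_2\cdots b_n$, and induction applies.

*Step 5. Conclusion.*

By hypothesis $P$ has no regular orbit on $V$, so $b$ is nontrivial on $P$. As $b$ is $H$-invariant, its radical in $P$ is a proper subgroup of $P$ that is normal in $H$. This radical contains no conjugate of $h$.

Let $\theta\in\operatorname{Irr}(P)$ lie over the $P$-invariant linear character $(\prod_i\beta_i)|_{P'}$. For $k\in h^H$, choose $s\in P$ with $b(k,s)=-1$. Then
$$\theta(k)=\theta(k^s)=\theta(k[k,s])=-\theta(k),$$
so $\theta(k)=0$. ∎

## 4. Proof of Theorem A

For odd $p$, the next lemma goes back to [DNPST]; see also [MT]. We give a proof for all primes. For the automorphisms and defining-characteristic modules of groups of Lie type, see [GLS, §§2.5, 2.8].

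**Lemma 4.1.** *Let $S$ be nonabelian simple, let $A\le\operatorname{Out}(S)$, and let $c\in O_p(A)$ have order $p$. Then some $\theta\in\operatorname{Irr}(S)$ is fixed by no $A$-conjugate of $c$.*

*Proof.* Every outer automorphism of $S$ moves a conjugacy class [FS, Theorem C], and hence an irreducible character. So we may assume that $\langle c\rangle$ is not normal in $A$.

Then $\operatorname{Out}(S)$ is nonabelian, so $S$ has type $A_{n-1}^{\pm}$ ($n\ge3$), $D_n^\pm$ ($n\geq 4$) or $E_6^\pm$ over $\mathbb F_q$, where $q=\ell^f$. Let $O$ be the group of outer diagonal automorphisms. In the untwisted case, $\operatorname{Out}(S)/O=C_f\times\Gamma$, where $\Gamma\cong C_2$ or $S_3$ is the group of graph automorphisms. In the twisted case, $\operatorname{Out}(S)/O=C_{2f}$, and we let $\Gamma$ be its subgroup of order $2$.

*Case 1: $c\in O$.* Then $O$ is noncyclic, so $S=P\Omega_{4m}^+(q)$ with $q$ odd. Let $\tilde S=S.O$ be the group of adjoint type. Its dual is $\mathrm{Spin}^+_{4m}(q)$.

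In the algebraic group $\mathrm{SO}_{4m}$, the involutions with two eigenspaces of dimension $2m$ form one class, which is closed under negation. Its preimage in $\mathrm{Spin}_{4m}$ is also one class: the two lifts of an involution are interchanged by a product of two reflections, one in a vector from each eigenspace. This class is stable under Frobenius and under multiplication by the centre. Centralizers of semisimple elements in the spin group are connected, so the rational points of this class form a single class $(s)$.

It follows that the semisimple character $\chi_s$ of $\tilde S$ is fixed under multiplication by all four linear characters of $\tilde S/S$. Hence it vanishes off $S$. Its restriction to $S$ has norm $4$ and is multiplicity-free [Lu]. Any constituent therefore has trivial stabilizer in $O$, as required.

*Case 2: $c\notin O$.* Let $c_1,\dots,c_r$ be the images in $\operatorname{Out}(S)/O$ of the $A$-conjugates of $c$. They commute, because this quotient has abelian Sylow subgroups. If the lemma fails, the operator $T=\prod_i(c_i-1)$ kills every $O$-orbit sum of irreducible characters. It then kills every $O$-invariant class function.

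For a $q$-restricted weight $\lambda$ that is trivial on the centre of the finite simply connected group, let $\varphi_\lambda$ be the corresponding irreducible $\ell$-Brauer character of $S$, extended by zero. These functions are distinct and $O$-invariant, and $\Gamma$ permutes them through the diagram symmetries.

Suppose $c_1\notin\Gamma$, and let $\lambda$ be the highest root. Its $f$ Frobenius twists are distinct, so the stabilizer of $\varphi_\lambda$ is $\Gamma$. All $c_i$ are congruent modulo $\Gamma$. Hence $T\varphi_\lambda=(c_1-1)^r\varphi_\lambda\ne0$, a contradiction.

Suppose $c_1\in\Gamma$. Then all $c_i$ generate the same group of order $p$; in particular $O\neq1$. It suffices to find a weight $\lambda$ as above that is moved by $c_1$, since then $T\varphi_\lambda\neq0$. The following choices work. We use Bourbaki's numbering, arranged in type $D_4$ so that $c_1$ moves node $4$.

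| $S$ (with $O\ne1$) | $\lambda$ |
|---|---|
| $A_2^\pm(q)$, where necessarily $q\ge4$ | $3\omega_1$ |
| $A_{n-1}^\pm(q)$, $n\ge4$, $q\ge3$ | $2\omega_1+\omega_{n-2}$ |
| $U_n(2)$, $3$ divides $n$, $n\ge6$ | $\omega_1+\omega_2$ |
| $D_n^\pm(q)$, $q$ odd | $2\omega_n$ ($n$ even), $\omega_1+2\omega_n$ ($n$ odd) |
| $E_6^\pm(q)$ | $\omega_1+\omega_3$ |

This completes the proof. ∎

**Lemma 4.2.** *Let $N$ be a nonabelian minimal normal subgroup of $G$ with $C_G(N)=1$. If $1\neq xN\in F(G/N)$, then some $\theta\in\operatorname{Irr}(N)$ is fixed by no conjugate of $x$.*

*Proof.* Write $N=S_1\times\dots\times S_m$ with $S_i$ simple. If $x$ moves a factor, take $\theta$ nontrivial exactly on a set of factors supplied by Lemma 3.1.

Otherwise $\langle x^G\rangle$ normalizes every factor, and $x$ induces an outer automorphism on one of them, say $S_1$. Let $A$ be the image of $N_G(S_1)$ in $\operatorname{Out}(S_1)$. The image of $x$ lies in $F(A)$. Apply Lemma 4.1 to a power of it of prime order, obtaining $\theta_1\in\operatorname{Irr}(S_1)$.

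Choose $g_i$ with $S_1^{g_i}=S_i$, and put $\theta=\prod_i\theta_1^{g_i}$. The first factor of any $G$-conjugate of $\theta$ is $A$-conjugate to $\theta_1$, so it is not fixed by $x$. ∎

**Lemma 4.3.** *Let $S$ be nonabelian simple. If some irreducible character vanishes at $s\in S$, then some irreducible character vanishes on all of $s^{\operatorname{Aut}(S)}$.*

*Proof.* This is clear if $S$ has a character of $p$-defect zero for a prime $p$ dividing the order of $s$. It is also clear if $s^S$ is invariant under automorphisms. If $S=Suz$ and $s_3\ne1$, a character in one of the two blocks of (Q4a) works, by (Q2).

By (Q3) and (Q4c), only $S=A_n$ with $n\ge7$ remains. If an irreducible character of $A_n$ takes different values on two $S_n$-conjugate elements, these values have the form $(\varepsilon\pm\sqrt{\varepsilon k})/2$ with $\varepsilon=\pm1$ and $k>1$. Neither is zero, so the original character works. ∎

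*Proof of Theorem A.* Suppose $x\notin F(G)$, and put $L=\langle x^G\rangle$. Images of non-vanishing elements in quotients are non-vanishing. Passing to a quotient, we may assume that $L$ has nilpotent image in every proper quotient of $G$. Then $G$ has a unique minimal normal subgroup $N$, we have $N\le L$, and $L/N$ is nilpotent.

Suppose $N$ is abelian. Since $L$ is not nilpotent, the image $h$ of $x$ in $H=G/C_G(N)$ is a nontrivial element of $F(H)$. By (Q1), every element of $V=\operatorname{Irr}(N)$ is fixed by a conjugate of $h$. Proposition 3.2 and (Q1) give an irreducible character of $H$ vanishing at $h$, a contradiction. This already proves Corollary (a).

So $N=S^m$ is nonabelian and $C_G(N)=1$. By Lemma 4.2 and (Q1), $x\in N$, and hence $L=N$. Let $s\ne1$ be a coordinate of $x$. If some irreducible character of $S$ vanished at $s$, Lemma 4.3 would give $\theta\in\operatorname{Irr}(S)$ vanishing on $s^{\operatorname{Aut}(S)}$. Then $\theta\times\dots\times\theta$ would vanish on $x^G$, contrary to (Q1). So $s$ is non-vanishing in the quotient $S$ of $L$. ∎

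## 5. Alternating groups

Call an integer $a\ge0$ *good* if it is the size of a $3$-core, that is, if $S_a$ has a character of $3$-defect zero. By [GO], this holds exactly when $3a+1$ is a value of $Q(x,y)=x^2+xy+y^2$. Equivalently, $4(3a+1)$ has the form $j^2+3i^2$.

Let $w(n)$ be the least $w\geq 0$ such that $n-3w$ is good. The integers $5\le n\le43$ that are not good are
$$7,11,13,15,19,23,27,28,29,35,39,43\quad(w=1),\qquad 18,31,38\quad(w=2).\tag{1}$$

**Lemma 5.1.** *Let $n\ge5$.*

(a) $3w(n)\le\sqrt n+5$.

(b) *The number $n$ is a sum of two good numbers. If $n$ is even, both can be chosen even.*

(c) *If $3\mid n$ and $n$ is not good, then $n$ is a sum of three good numbers that are congruent modulo $3$ and not all equal.*

*Proof.* (a) The criterion shows that $k^2+e$ is good for $e=0,1,5$, and that $k^2+k+e$ is good for $e=0,2,4$. Let $t\le n-5$ be the largest number of the form $k^2$ or $k^2+k$. Then $n-t\le k+5$, and $[t,t+5]$ contains a good number congruent to $n$ modulo $3$.

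(b) By Liouville's formula [Wi], $m=3n+2$ has $12\sigma(m)$ representations as $Q(x,y)+Q(z,t)$, where $\sigma$ is the sum of divisors. In each, both summands are $1$ modulo $3$, which gives the first assertion. An even value of $Q$ requires both variables to be even. So the number of representations with both summands even is $12\sigma(m/4)$ or $0$. For even $m$, some representation therefore has both summands odd, which gives the second assertion.

(c) The three-square theorem, applied to $4(n-4)+1$, gives $n=x^2+y^2+(z^2+z+4)$. Each summand is good and is $0$ or $1$ modulo $3$. As $3\mid n$, they are congruent. If they are equal, then $4x^2-(2z+1)^2=15$, so $n=12$ or $48$. But $12$ is good, and $48=36+12+0$. ∎

The *natural module* $D$ of $A_n$ in characteristic $\ell$ is the image of the sum-zero vectors in $\mathbb F_\ell^n/\langle(1,\dots,1)\rangle$. Its scalar extensions are also called natural. We write $e_\Delta$ for the characteristic vector of a subset $\Delta$.

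Let $W$ be a faithful absolutely irreducible module for a quasisimple group $L$ with $L/Z(L)=A_n$. Let $d$ be its dimension over the field $\mathbb F_q$ of characteristic $\ell$. If $W$ is not natural, the following bounds are known.

**(D1)** If $n\geq 11$ and $Z(L)\ne1$, then $d\ge2^{\lfloor(n-3)/2\rfloor}$ [KT], [HM].

**(D2)** If $n\ge18$, then $d\ge n(n-5)/2$. For $Z(L)\neq1$ this follows from (D1). For $Z(L)=1$, an irreducible $S_n$-module of dimension at most $n(n-5)$ is, up to sign, labelled by a partition with first part at least $n-2$ [FOS, Lemma 4.3]. These modules remain irreducible for $A_n$. Those with first part $n-2$ have dimension at least $(n^2-5n+2)/2$ [KMT, Table I].

**(D3)** If $n=11,13,15$ and $Z(L)=1$, then $d\ge36,52,64$ respectively, unless $(n,d,\ell)$ is $(11,34,3)$, $(11,16,2)$ or $(13,32,2)$. In the last two cases $q\ge4$ [HM].

**(D4)** Let $n=7$, $\ell\ne7$ and $3\mid d$. If $3$ divides $|Z(L)|$, then $d\ge6$ or $q\ge25$. Otherwise, either $d\ge15$ and $q\ge3$, or $d=6$ and $q$ is a power of $9$ [Atlas], [JLPW].

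**Lemma 5.2.** *Let $n\ge7$ and $1\le a\le w(n)$, and let $W$ be as above and not natural. Then some line of $W$ is fixed by no permutation of cycle type $3^a1^{n-3a}$.*

*Proof.* Let $c$ have this cycle type, and let $\hat c\in L$ be a lift. Let $\nu$ be the least codimension of an eigenspace of $\hat c$. If $r$ conjugates of $c$ generate $A_n$, their lifts have no common eigenvector, so $\nu\ge d/r$.

Let $\epsilon$ be the proportion of vectors lying in an eigenspace of $\hat c$. Since $\hat c^{\,3}$ is scalar,
$$\epsilon\le\gcd(3,q-1)\,q^{-\nu},\qquad\text{so}\qquad \epsilon\le2^{-\nu}\ \text{ if }\nu\ge2.\tag{2}$$
It suffices to prove $\kappa\epsilon<1$, where $\kappa$ is the number of conjugates of $\langle c\rangle$.

*Case $a\ge2$.* Here $\kappa\le n^{3a}/36$. Also $3a<n$, by (1) and Lemma 5.1(a).

A product of two suitable conjugates of $c$ is a $3$-cycle. Suppose a subgroup contains $\operatorname{Alt}(\Sigma)$ with $3\le|\Sigma|<n$. Choose a conjugate $g$ of $c$ that fixes a point of $\Sigma$ and has two cycles, each meeting $\Sigma$, which together contain $\min(4,n-|\Sigma|)$ points outside $\Sigma$. Adjoining $g$ gives a group containing $\operatorname{Alt}(\Sigma\cup\Sigma^g\cup\Sigma^{g^2})$. We may therefore take
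$$r=2+\lceil(n-3)/4\rceil\le(n+8)/4.$$

Now use (1) and (D2). If $n=18$, then $a=2$, $\nu\ge20$ and $\kappa\le18^6/36<2^{20}$. If $n=31$ or $38$, then $a=2$, $\nu>40$ and $\kappa<2^{36}$. If $n\ge44$, then
$$\nu\ge\frac{2n(n-5)}{n+8}\ge\frac{3n}2>(\sqrt n+5)\log_2n\ge\log_2\kappa .$$

*Case $a=1$, $n\ge11$.* Here $\kappa=\binom n3$, and we may take $r=\lfloor n/2\rfloor$. For $n\ge18$ we get $2^\nu\ge2^{n-5}>\kappa$.

For $n=11,13,15$ we have $\kappa=165,286,455$. If $Z(L)\ne1$, lifts of two $3$-cycles generate $\mathrm{SL}_2(3)$, whose derived subgroup contains $-1$. They have no common eigenvector, so $\nu\ge d/2$, and (D1) suffices.

If $Z(L)=1$, the general bounds in (D3) give $\nu\ge8,9,10$, which suffices. For $(11,34,3)$ we have $\epsilon\le3^{-7}$. In the other two exceptions, $\nu\ge4$ and $\nu\geq 6$ respectively. At most one eigenspace has dimension greater than $d/2$, so $\epsilon\le4^{-\nu}+2\cdot4^{-d/2}<1/\kappa$.

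*Case $n=7$.* Here $a=1$, $\kappa=35$ and $r=3$. Let $g\in L$ have order $7$. If $g$ fixes a nonzero vector, the line it spans works, because a $7$-cycle and any $3$-cycle generate $A_7$. Otherwise $\ell\ne7$, and $3\mid d$ because $g$ is conjugate to $g^2$.

If $3\nmid|Z(L)|$, then (D4), (2) and $\nu\ge d/3$ give $\epsilon\le1/81$. If $3$ divides $|Z(L)|$, then $q\ge4$ and the Sylow $3$-subgroups of $L$ are extraspecial of order $27$. So $\hat c$ is conjugate to its multiples by cube roots of unity, and $\nu\ge2d/3$. Now (D4) gives $\epsilon\le3/256$. In both cases $35\epsilon<1$. ∎

**Lemma 5.3.** *Let $n\ge7$ be not good, and let $\ell$ be a prime. There are $0\ne u\in D$ and a subgroup $Y\le A_n$ fixing $u$ with the following properties.*

1. *$Y$ is normal, of index prime to $3$, in the stabilizer of the line $\langle u\rangle$.*
2. *$Y$ has a character of $3$-defect zero and no quotient of order $\ell$.*
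3. *If $\ell$ is odd, the Schur multiplier of $Y$ has order prime to $\ell$.*
4. *If $\ell=2$, then $u$ is the image of some $e_\Delta$ with $|\Delta|$ even, and $Y=\operatorname{Alt}(\Delta)\times\operatorname{Alt}(\Delta^c)$.*

*Proof.* We first choose $v\in\mathbb F_\ell^n$ with image $u\in D$, such that the nonempty level sets of $v$ have good sizes and no three of these sizes are equal.

* If $\ell=2$ or $\ell\nmid n$, write $n=a+b$ by Lemma 5.1(b), with $a$ even if $\ell=2$. For $n=7$ take $(a,b)=(2,5)$. Put $v=e_\Delta$ with $|\Delta|=a$.
* If $\ell=3$ divides $n$, let $v$ take the values $0,1,2$ with the multiplicities from Lemma 5.1(c).
* If $\ell\ge5$ divides $n$, write $n-2=a+b$ with $a\ge b$ good. Let $v$ have $a$ entries $1$, $b$ entries $0$, and two further entries $\alpha,\beta\notin\{0,1\}$ with $\alpha+\beta=-a$. If $b=1$, take $\alpha=\beta=3/2$.

Since $n$ is not good, $v$ is not constant, so $u\neq0$. Let $Y_0$ be the product of the alternating groups on the level sets. For $\ell=2$ put $Y=Y_0$. For odd $\ell$, let $Y$ consist of all even permutations preserving each level set.

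The stabilizer of $\langle u\rangle$ permutes the level sets and preserves their sizes, which gives property 1. The group $Y$ is normal in a product of symmetric groups of good degrees, so it has a character of $3$-defect zero. This completes the case $\ell=2$.

Let $\ell$ be odd. As $Y/Y_0$ is a $2$-group, the odd part of $H_j(Y,\mathbb Z)$ is the group of $Y$-coinvariants of the odd part of $H_j(Y_0,\mathbb Z)$. The numbers $3$ and $7$ are not good. So for $j=1,2$, the odd part of $H_j(Y_0,\mathbb Z)$ is a direct sum of $Y$-invariant groups of order $3$. For $j=1$ there is one for each level set of size $4$. For $j=2$ there is one for each level set of size $6$ and one for each pair of level sets of size $4$.

This settles $\ell\ge5$, and also $\ell=3$, $n=7$. If $\ell=3$ and $n\ge11$, there are at most three level sets. For each summand there is then a level set of size at least $2$ not involved in it. A product of a transposition on that set and a transposition on an involved set lies in $Y$ and inverts the summand. So the coinvariants vanish. ∎

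## 6. Proof of Theorem B

Fix an odd prime $p$. The *section* of a $p$-element $y\in G$ is the set of elements whose $p$-part is conjugate to $y$. Call $y$ *persistent* if no irreducible character of $G$ vanishes on its whole section.

The $p$-part of a non-vanishing element is persistent, and persistence passes to quotients. By (Q1), if $y$ is persistent, then every irreducible character of a normal subgroup is fixed by a conjugate of $y$. Theorem B follows from the next result.

**Theorem 6.1.** *Every persistent $p$-element lies in $F^*(G)$. If $p\ge5$, it lies in $O_p(G)$.*

**Lemma 6.2.** *Let $M/B\cong S^k$ be a nonabelian chief factor of $G$, with $S$ simple, and let $y\in M\setminus B$ be persistent. Then $p=3$ and $S=A_n$, where $n\ge7$ is not good. Each coordinate of $yB$ moves at most $3w(n)$ points.*

*Proof.* We may assume $B=1$. Apply (Q2) to the characters $\theta\times\dots\times\theta$ of $M$. It shows that each coordinate of $y$ lies in an $\operatorname{Aut}(S)$-conjugate of every defect group of $S$. By (Q3) and (Q4a), $p=3$ and $S$ is $Co_3$ or $A_n$ with $n\geq7$. The group $A_n$ has a $3$-block whose defect group is a Sylow $3$-subgroup of $S_{3w(n)}$. It therefore remains only to exclude $Co_3$.

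In that case the nontrivial coordinates of $y$ lie in $3C$, by (Q4b). Let $\theta$ have degree $5544$. Extend $\theta\times\dots\times\theta$ to $\operatorname{Aut}(M)=S\wr S_k$ by permuting tensor factors, and pull back to $\chi\in\operatorname{Irr}(G)$. The value $\chi(g)$ is the product of the values of $\theta$ on the cycle products of $g$.

If $g$ is in the section of $y$, its cycles on the $k$ factors have lengths prime to $3$. So some cycle product has $3$-part in $3C$, and $\chi(g)=0$. This contradicts persistence. ∎

*Proof of Theorem 6.1.* Let $y$ be persistent, and put $M=\langle y^G\rangle$. We must show that $M$ is quasinilpotent, that is, $M=F^*(M)$. The assertion for $p\ge5$ then follows: a component of $M$ would give a nonabelian chief factor $M/B$ with $y\notin B$, contrary to Lemma 6.2.

Choose a counterexample with the fewest nonabelian composition factors and, subject to this, of least order. Quasinilpotent groups are closed under normal subgroups, subdirect products and central extensions [HB, X.13]. Hence $G$ has a unique minimal normal subgroup $N$, we have $N\le M$, the group $M/N$ is quasinilpotent, and $M$ does not centralize $N$. Also $y\notin N$.

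### Step 1. $N$ is abelian.

Suppose that $N$ is a product of a set $\Omega$ of copies of a nonabelian simple group $S$. Then $C_G(N)=1$. If $y$ acts trivially on $\Omega$, then $M/N$ embeds in a power of $\operatorname{Out}(S)$. It is then solvable, hence nilpotent, and Lemma 4.2 contradicts persistence.

So the image $\bar y$ in the group $\bar G$ induced on $\Omega$ is nontrivial. Put $U=C_2^{\,\Omega}$ and $G^*=U\rtimes\bar G$. As $U$ is self-centralizing, $F^*(G^*)$ is a $2$-group. Since $G^*$ has fewer nonabelian composition factors than $G$, some $\chi^*\in\operatorname{Irr}(G^*)$ vanishes on the section of $\bar y$.

Index the linear characters $\lambda_\Delta$ of $U$ by subsets $\Delta\subseteq\Omega$. Then $\chi^*$ is induced from a character $\lambda_\Delta\psi$ of $U\rtimes\bar G_\Delta$, for some $\Delta$ and some $\psi\in\operatorname{Irr}(\bar G_\Delta)$.

Let $g\in\bar G_\Delta$ have $p$-part $\bar G$-conjugate to $\bar y$. As $p$ is odd, the whole coset $Ug$ lies in the section of $\bar y$. The function $v\mapsto\chi^*(vg)$ on $U$ is therefore zero. By the induction formula, the coefficient of $\lambda_\Delta$ in this function is $\psi(g)$. Hence $\psi(g)=0$.

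By [BCLP], some nontrivial $\sigma\in\operatorname{Irr}(S)$ extends to $\operatorname{Aut}(S)$. Let $\theta\in\operatorname{Irr}(N)$ have factors $\sigma$ on $\Delta$ and $1$ elsewhere. Its inertia group is $G_\Delta$. It extends to a character $\hat\theta$ of $G_\Delta$, through the map $G_\Delta\to\operatorname{Aut}(S)\wr\operatorname{Sym}(\Delta)$. By the theorems of Gallagher and Clifford, $(\hat\theta\psi)^G$ is irreducible. It vanishes on the section of $y$, a contradiction.

### Step 2. Reduction to natural modules.

Now $N$ is an elementary abelian $\ell$-group. Put $V=\operatorname{Irr}(N)$. Since $p$ is odd, Proposition 3.2 shows that $M$ does not induce a nilpotent group on $V$. So there is a $G$-conjugacy class $L_1,\dots,L_k$ of components of $M/N$ acting nontrivially on $V$. Define normal subgroups of $G$ by
$$E/N=L_1\cdots L_k,\qquad Z/N=Z(E/N),\qquad B/N=C_{M/N}(E/N).$$
Then $M/Z=B/Z\times E/Z$, and $E$ has no nontrivial fixed points on $N$ or $V$. By Lemma 6.2, $p=3$ and
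$$M/B\cong E/Z=T_1\times\dots\times T_k,\qquad T_i\cong A_n,$$
where $n\ge7$ is not good.

Write $V=\bigoplus_jW_j$ as a sum of irreducible $M$-modules. Over its field of endomorphisms, each summand factors as
$$W_j=W_{j0}\otimes W_{j1}\otimes\dots\otimes W_{jk},$$
where $W_{j0}$ is absolutely irreducible for $B/N$, and $W_{ji}$ is absolutely irreducible for $L_i$ when $i\ge1$. Consider vectors
$$\lambda=\sum_j\lambda_j,\qquad\lambda_j=w_{j0}\otimes\dots\otimes w_{jk}\ne0.\tag{3}$$
If an element of $M$ fixes $\lambda$, then its $T_i$-coordinate fixes every line $\langle w_{ji}\rangle$.

Suppose some $W_{ji}$ with $i\geq1$ is neither trivial nor natural. Since $G$ is transitive on the $L_i$ and $\operatorname{Aut}(A_n)=S_n$, each $i\ge 1$ has such a factor. Let $c$ be a power of order $3$ of a nontrivial coordinate of $yB$. By Lemmas 6.2 and 5.2, we can choose the lines in these factors to be fixed by no permutation with the cycle type of $c$. Then no conjugate of $y$ fixes $\lambda$, a contradiction.

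So every $W_{ji}$ with $i\ge1$ is trivial or natural. In particular, $Z$ centralizes $N$. Since $[Z,E]\le N$, the three subgroups lemma gives $Z'\le C_N(E)=1$. By the uniqueness of $N$, the abelian group $Z$ is an $\ell$-group.

Take $u$ and $Y$ from Lemma 5.3. Fix $\lambda$ as in (3), with $w_{ji}=u$ in every natural factor. It is fixed by $\mathbf Y=Y_1\times\dots\times Y_k$, where $Y_i$ is the copy of $Y$ in $T_i$. Let $\tilde Y$ be the preimage of $\mathbf Y$ in $E$.

### Step 3. Some $\mu\in\operatorname{Irr}(Z)$ over $\lambda$ extends to $\tilde Y$.

Put $X=\operatorname{Irr}(Z)$ and $X_0=\operatorname{Irr}(Z/N)$. Then $X/X_0=V$, and $E$ centralizes $X_0$.

Suppose $\ell$ is odd, and take any $\mu$ over $\lambda$. The map $g\mapsto\mu^g\mu^{-1}$ is a homomorphism $\mathbf Y\to X_0$, so it is trivial by Lemma 5.3. The obstruction to extending $\mu$ is an element of $\ell$-power order in $H^2(\mathbf Y,\mathbb C^\times)$. It is trivial by Lemma 5.3 and the Künneth formula.

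Now let $\ell=2$. Then $X_0$ is elementary abelian. Squaring on $X$ induces an $E$-homomorphism $V\to X_0$, which must be trivial. So $X$ is elementary abelian too.

Let $P$ be the module of even-weight vectors in $\mathbb F_2^n$. For every $n\geq3$ we have $P=[P,A_n]$. For our $n$, Shapiro's lemma gives an exact sequence
$$H^1(A_{n-1},\mathbb F_2)\to\operatorname{Ext}^1_{\mathbb F_2A_n}(P,\mathbb F_2)\to H^2(A_n,\mathbb F_2)\xrightarrow{\ \mathrm{res}\ } H^2(A_{n-1},\mathbb F_2).$$
The first group is zero. The last map is injective, because $2.A_n$ does not split over $A_{n-1}$. So the Ext group vanishes. Consequently every $T_i$-homomorphism $P\to V$ lifts uniquely to a $T_i$-homomorphism $P\to X$.

Products of extendible linear characters are extendible, so it suffices to treat one summand $\lambda_j$. Choose $i$ with $W_{ji}$ natural. Varying the $i$th tensor factor of $\lambda_j$ defines a $T_i$-homomorphism $P\to V$ sending $e_\Delta$ to $\lambda_j$. Let $\iota:P\to X$ be its lift. By uniqueness of the lift, $Y_{i'}$ centralizes $\iota(P)$ for $i'\ne i$. Hence $\mu_j=\iota(e_\Delta)$ is $\mathbf Y$-invariant.

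The group $\mathbf Y$ is a direct product of alternating groups. So the $2$-part of $H^2(\mathbf Y,\mathbb C^\times)$ is detected on the four-groups $R=\langle f_1,f_2\rangle$ that lie in one alternating factor and move exactly four points. For $R$-invariant $\eta\in X$, put
$$o_R(\eta)=\eta([\tilde f_1,\tilde f_2]),$$
where $\tilde f_1,\tilde f_2\in E$ are lifts. This does not depend on the lifts. It is multiplicative in $\eta$ and invariant under $C_{E/Z}(R)$. It equals $1$ exactly when $\eta$ extends to the preimage $\tilde R$ of $R$. We must show $o_R(\mu_j)=1$.

If $R\le Y_{i'}$ with $i'\ne i$, then $o_R\circ\iota$ is a $T_i$-invariant homomorphism on $P$, so it is trivial.

If $R\le Y_i$, we may take $f_1=(12)(34)$ and $f_2=(13)(24)$. Then $e_\Delta$ is either $v$ or $e_{\{1,2,3,4\}}+v$, where $v$ has even weight and is supported on the other $n-4\geq3$ points. Invariance under $A_{n-4}$ gives $o_R(\iota(v))=1$.

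Finally, $\iota(e_{\{1,2,3,4\}})=\eta\eta^{f_2}$, where $\eta=\iota(e_{\{1,2\}})$ is fixed by $f_1$. Extend $\eta$ to a linear character of $Z\langle\tilde f_1\rangle$ and compose with the transfer from $\tilde R$. The result extends $\eta\eta^{f_2}$ to $\tilde R$. Hence $o_R(\mu_j)=1$ in all cases.

### Step 4. A character vanishing on the section of $y$.

Let $K=\ker\mu$, and let a subscript $\mu$ denote the stabilizer of $\mu$. Choose an extension $\hat\mu$ of $\mu$ to $\tilde Y$ of $\ell$-power order. Since $\mathbf Y$ has no quotient of order $\ell$, we have $\hat\mu(\tilde Y)=\mu(Z)$. Thus
$$\tilde Y/K=Z/K\times Y^*,\qquad Y^*=(\ker\hat\mu)/K\cong\mathbf Y.$$
Commutation gives a bimultiplicative map $\mathbf Y\times B_\mu/Z\to Z/K$, which is trivial for the same reason. Therefore
$$B_\mu\tilde Y/K=B_\mu/K\times Y^*.\tag{4}$$
The group $M_\mu$ fixes $\lambda$, so its projection to each $T_i$ stabilizes $\langle u\rangle$. By Lemma 5.3, the group (4) is normal in $M_\mu/K$, of index prime to $3$.

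Take an irreducible character of $B_\mu/K$ over $\mu$, and multiply it by a character of $Y^*$ of $3$-defect zero. This gives an irreducible character of (4) whose block has its defect groups in $B_\mu/K$. Choose $\psi\in\operatorname{Irr}(M_\mu/K)$ over this character, and $\xi\in\operatorname{Irr}(G_\mu/K)$ over $\psi$.

By (Q2), the defect groups of the block of $\psi$ lie in $B_\mu/K$. By (Q2) again, $\xi$ vanishes at every $g\in G_\mu$ with $g_3\in M\setminus B$. The induced character $\xi^G$ is irreducible by the Clifford correspondence. Since $y^G\subseteq M\setminus B$, it vanishes on the section of $y$. This contradiction proves Theorem 6.1, and with it Theorem B. ∎
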